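\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[itemize]{leftmargin=1.5em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title{A short proof of strong ill-posedness for the Euler equations\\ in critical Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words:} Euler equations; critical Sobolev space; norm inflation; generic nonexistence; Baire category.\\ \emph{2020 Mathematics Subject Classification:} 35Q31, 76B03.}}

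\begin{abstract}
We give a short proof of the theorem of Bourgain--Li ($d=2,3$) and Kim--Jeong ($d\ge3$) that the incompressible Euler equations are strongly ill-posed in $H^{d/2+1}(\bbR^d)$. The proof covers all $d\ge2$, follows the trajectories of smooth solutions only, and shows that nonexistence is generic. It also gives norm inflation for data in critical Lorentz spaces.
\end{abstract}

\section{Introduction}

\subsection{Main results}

We study the Euler equations
\begin{equation}\label{eq:euler}
\left\{
\begin{aligned}
\rd_t u+u\cdot\nb u+\nb p&=0,\\
\nb\cdot u&=0,\\
u(t=0)&=u_0
\end{aligned}
\right.
\end{equation}
in $\bbR^d$, $d\ge2$. They are locally well-posed in $H^m$ for $m>d/2+1$ (\cite{Ka,KP}). Throughout the paper
\[
s:=d/2+1
\]
denotes the limiting exponent, at which the Sobolev norm stops controlling $\nrm{\nb u}_{L^\infty}$. We write $H^s_\sigma$ for the space of divergence-free fields in $H^s(\bbR^d)$, and $H^\infty=\bigcap_m H^m(\bbR^d)$. The first theorem says that a typical element of $H^s_\sigma$ has no solution with the same regularity, even in the weak sense recalled in \S\ref{sec:nonexist}.

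\begin{theorem}[Nonexistence]\label{thm:nonexist}
Let $d\ge2$. For all $u_0$ in a dense $G_\delta$ subset of $H^s_\sigma$, there is no $\delta>0$ for which \eqref{eq:euler} has a solution in $L^\infty([0,\delta];H^{s}(\bbR^d))$. In particular, for every $\varepsilon>0$ there is such a datum with $\nrm{u_0}_{H^{s}}<\varepsilon$.
\end{theorem}

We deduce it from a statement about smooth solutions.

\begin{theorem}[Strong norm inflation]\label{thm:inf}
Let $d\ge2$ and $\delta,\varepsilon,A>0$. There are a divergence-free $u_0\in H^\infty$ with $\nrm{u_0}_{H^s}<\varepsilon$ and a time $0<\delta^*<\delta$ such that the smooth solution of \eqref{eq:euler} exists on $[0,\delta^*]$ and
\[
\nrm{u(\delta^*)}_{H^s}>A .
\]
\end{theorem}

Nonexistence and norm inflation in $H^s$ were discovered by Bourgain and Li \cite{BL1,BL3D} in dimensions two and three. Elgindi and Jeong \cite{EJ} simplified the two-dimensional proof. Kim and Jeong \cite{KJ} then proved both statements for every $d\ge3$, by the simplest argument we know of in these dimensions; see \cite{DJ} for a recent account of the subject. Our purpose is to shorten that argument. We keep its geometric setting, but we need neither its Biot--Savart estimates, nor its inductive control of the individual vortex rings, nor a Lagrangian theory for rough solutions. A comparison, with the sources of the ideas, is given in \S\ref{subsec:ideas}.

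\subsection{Axisymmetric Euler without swirl}

Write $x=(x_h,x_d)\in\bbR^{d-1}\times\bbR$, $r=|x_h|$ and $e^r=(x_h/r,0)$. We call a vector field \emph{symmetric} if $u(Qx)=Qu(x)$ for all $Q\in O(d-1)\times O(1)$. Such a field vanishes at the origin and has the form
\[
u=u^r(r,x_d)\,e^r+u^d(r,x_d)\,e^d ,
\]
with $u^r$ even and $u^d$ odd in $x_d$. Its scalar vorticity $\omega=\rd_ru^d-\rd_du^r$ is odd in $x_d$, and the Cartesian components $u_j$ satisfy
\begin{equation}\label{eq:curl}
\rd_ju_d-\rd_du_j=\frac{x_j}{r}\,\omega,\qquad \rd_iu_j-\rd_ju_i=0\qquad(i,j<d).
\end{equation}
By uniqueness, a smooth solution of \eqref{eq:euler} with symmetric data remains symmetric. Its flow, defined by $\rd_t\Phi=u(t,\Phi)$ and $\Phi(0,x)=x$, preserves Lebesgue measure, the axis $\{r=0\}$ and the half-spaces $\{\pm x_d>0\}$. Write $\Phi=(\Phi_h,\Phi^d)$ and $\Phi^r=|\Phi_h|$. The vorticity equation $\rd_t\omega+u\cdot\nb\omega=(d-2)u^r\omega/r$ integrates to the Cauchy formula
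\begin{equation}\label{eq:cauchy}
\omega(t,\Phi(t,x))=\Big(\frac{\Phi^r(t,x)}{r}\Big)^{d-2}\omega_0(x),\qquad r>0 .
\end{equation}
In particular, the sign condition $x_d\,\omega\ge0$ is preserved in time.

For $d=3$, Danchin \cite{Da} proved that the vorticity stays bounded if $\omega_0\in L^1\cap L^\infty$ and $\omega_0/r\in L^{3,1}$. The proof of Theorem \ref{thm:inf} also shows that the second Lorentz index cannot be raised.

\begin{theorem}\label{thm:lorentz}
Let $d\ge3$, $1<q\le\infty$ and $\delta,\varepsilon,A>0$. There is a symmetric divergence-free $u_0\in H^\infty$ with
\[
\nrm{\omega_0}_{L^1\cap L^\infty}+\nrm{r^{2-d}\omega_0}_{L^{d/(d-2),q}}<\varepsilon
\]
whose smooth solution exists up to a time $0<\delta^*<\delta$ at which $\nrm{\omega(\delta^*)}_{L^\infty}>A$.
\end{theorem}

For $d=3$ this was proved for large $q$ in \cite{KJ}, and for all $q>1$ by Bang and Cheskidov \cite{BC}, who also obtained nonexistence in this class. For $d>3$ we use the scale-invariant exponent $d/(d-2)$, and make no claim about the exponent $d$ written in \cite{KJ}. Theorem \ref{thm:lorentz} is not used in the other proofs.

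\subsection*{Organization of the paper}
In \S\ref{sec:prelim} we define the data, state the Key Lemma and outline the argument. The flow is analyzed in \S\ref{sec:dyn}. Theorems \ref{thm:lorentz}, \ref{thm:inf} and \ref{thm:nonexist} follow in \S\ref{sec:Linfty}, \S\ref{sec:inf} and \S\ref{sec:nonexist}, and \S\ref{sec:key} contains the proof of the Key Lemma.

\subsection*{Notation}
The volume of the unit ball of $\bbR^d$ is $|B_d|$, and $\bbP$ is the Leray projection. The constants $c$, $C$ and those implicit in $\lesssim$ depend only on $d$ and on the function $\chi$ fixed below (and on $q$ in \S\ref{sec:Linfty}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Choice of initial data}

Fix $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$ and $\max\chi=1$. The field
\[
f(x):=\chi(r)\Big(\int_{|x_d|}^\infty\chi(z)\,\ud z\Big)e^r
\]
is smooth, compactly supported and symmetric. Its scalar vorticity is $\phi(x)=\chi(r)\chi(|x_d|)\operatorname{sgn}x_d$. Given $\kappa>0$ and an integer $N\ge1$, put $\ell_n:=2^{n-N}$ and $f_n(x):=\ell_nf(x/\ell_n)$, and define
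\begin{equation}\label{eq:data}
u_0:=\kappa\,\bbP\sum_{n=1}^N\frac{f_n}{n},\qquad\text{so that}\qquad
\omega_0(x)=\kappa\sum_{n=1}^N\frac1n\,\phi\Big(\frac{x}{\ell_n}\Big).
\end{equation}
Then $u_0\in H^\infty$ is symmetric and divergence-free, and $x_d\,\omega_0\ge0$. The $n$-th term of $\omega_0$, or $n$-th \emph{bubble}, is supported in
\[
\Omega_n:=\{\ell_n< r<2\ell_n,\ \ell_n<|x_d|<2\ell_n\},
\]
and these sets are disjoint. Note that the first bubble is both the innermost and the strongest.

\begin{lemma}\label{lem:data}
We have $\nrm{u_0}_{H^s}\le C\kappa$, uniformly in $N$.
\end{lemma}

\begin{proof}
By scaling, $\nrm{f_n}_{\dot H^a}=\ell_n^{s-a}\nrm{f}_{\dot H^a}$ for $a\ge0$. Taking $a=0$ gives $\sum_n\nrm{f_n}_{L^2}\lesssim1$. For $m\le n$ we have $|\langle f_m,f_n\rangle_{\dot H^s}|\le\nrm{f_m}_{\dot H^{s-1}}\nrm{f_n}_{\dot H^{s+1}}\lesssim2^{m-n}$, and hence
\[
\Big\|\sum_{n=1}^N\frac{f_n}{n}\Big\|_{\dot H^s}^2\lesssim\sum_{m\le n}\frac{2^{m-n}}{mn}\le\sum_{m\ge1}\frac2{m^2}.
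\]
Finally, $\bbP$ is bounded on $H^s$.
\end{proof}

\subsection{The Key Lemma}

On a ball centered at the origin, a symmetric velocity field is close to a multiple of the hyperbolic field $x\mapsto Dx$, where
\[
D:=\operatorname{diag}(1,\dots,1,1-d).
\]

\begin{lemma}\label{lem:key}
Let $u\in H^\infty$ be symmetric and divergence-free. For $\rho>0$ set
\begin{equation}\label{eq:sigma}
\sigma(\rho):=\frac1{(d-1)|B_d|}\int_{|y|>\rho}\frac{|y_h|\,y_d}{|y|^{d+2}}\,\omega(y)\,\ud y .
\end{equation}
Then, with a constant $C_0$ depending only on $d$,
\[
|u(x)-\sigma(\rho)Dx|\le C_0\,\rho\,\nrm{\nb u}_{BMO}\qquad\text{for all }|x|\le\rho .
\]
\end{lemma}

Estimates of this kind originate with Kiselev and \v Sver\'ak \cite{KS}, and the kernel in \eqref{eq:sigma} is that of \cite{KJ}. The version in \cite{KJ} is finer, since it controls the quotients $u^r/r$ and $u^d/x_d$. The cruder statement above is enough for us, and it follows from the fact that $\sigma(\rho)D$ is exactly the mean of $\nb u$ over the ball of radius $\rho$.

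\subsection{Hardy's inequality and other standard facts}

Besides textbook analysis, we use only local existence and a continuation criterion. A divergence-free $u_0\in H^\infty$ has a unique maximal solution $u\in C^1([0,\Tm);H^\infty)$ (\cite{Ka,KP}), which we call the smooth solution. By Kozono and Taniuchi \cite{KT},
\begin{equation}\label{eq:KT}
\Tm<\infty\quad\Longrightarrow\quad\int_0^{\Tm}\nrm{\nb u(t)}_{BMO}\,\ud t=\infty .
\end{equation}
(For $d=2$ one always has $\Tm=\infty$.)

Hardy's inequality states that $\nrm{g/x_d}_{L^d}\le\frac d{d-1}\nrm{\rd_dg}_{L^d}$ for $g\in C^1(\bbR^d)$ vanishing on $\{x_d=0\}$. We apply it to the functions $\rd_ju_d-\rd_du_j$ in \eqref{eq:curl}. Together with the Poincar\'e and Sobolev inequalities, it gives
\begin{equation}\label{eq:hardy}
\nrm{\omega/x_d}_{L^d}+\nrm{\nb u}_{BMO}\lesssim\nrm{\nb^2u}_{L^d}\lesssim\nrm{u}_{H^s}
\end{equation}
for every symmetric $u\in H^\infty$.

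\subsection{Ideas of the proof}\label{subsec:ideas}

\begin{itemize}
\item \textit{One stopping time.} Suppose that the critical norm stays below $A$. By the Key Lemma, for a short time independent of $N$, each bubble essentially moves by a linear map $e^{\tau_nD}$. The sign of the vorticity implies that $\tau_1$ is the largest of the exponents $\tau_n$. We stop when $\tau_1$ reaches a prescribed level $L$. Until then all bubbles have bounded distortion, so the $n$-th one, for large $n$, contributes a fixed multiple of $1/n$ to $\tau_1'$. Since the harmonic series diverges, the level $L$ is reached in time if $N$ is large.

\item \textit{One bubble carries the growth.} The amplitude of the first bubble does not decrease with $N$. Its deformation by $e^{LD}$ therefore contradicts \eqref{eq:hardy} once $L$ is large. No rate of growth in $N$ is needed.

\item \textit{Nonexistence is a soft consequence.} The data whose solutions obey a given bound form a set that is translation invariant and closed under weak limits. If such a set contains a ball, it contains a ball centered at zero, which norm inflation forbids. Baire's theorem concludes the proof.
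\end{itemize}

\begin{remark}
The odd dyadic bubbles, the contradiction hypothesis and the use of Hardy's inequality come from \cite{EJ,KJ}. The observation that bounded deformation and a sign condition keep the strain large is due to Bourgain and Li \cite{BL1}, as is the strategy of letting this strain act on a piece of vorticity at a much smaller scale. Subtracting a linear field at each scale, with a remainder controlled in $BMO$, is a familiar device in elliptic regularity; see for instance \cite{ASW,El}. Baire's theorem has been used to produce generic pathological data in \cite{ST} for wave equations, and in \cite{BGZ}, together with far-field superposition, for the planar Euler equations in $W^{3,1}$.
\end{remark}

\begin{remark}
In \cite{KJ} the amplitudes decrease towards the origin. The proof there must therefore follow the bubbles to arbitrarily large aspect ratios, keep them ordered, assign a time scale to each, and add up their contributions to a possibly fractional norm. Reversing the amplitudes and stopping at a fixed deformation removes these steps. On the other hand, the datum without a solution in \cite{KJ} is explicit, while ours is obtained by a category argument.
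\end{remark}

\section{Short time dynamics}\label{sec:dyn}

The following proposition contains all the dynamics that we need.

\begin{proposition}\label{prop:dyn}
Given $A,\delta,\kappa,L>0$, there is an $N$ with the following property. Suppose that the smooth solution with data \eqref{eq:data} satisfies
\begin{equation}\label{eq:hyp}
\nrm{\nb u(t)}_{BMO}\le A\qquad\text{for all }0\le t<\min\{\delta,\Tm\}.
\end{equation}
Then there is a time $0<t_*<\min\{\delta,\Tm\}$ at which
\begin{equation}\label{eq:stretch}
\Phi^r(t_*,x)\ge\tfrac12e^{L}\,r,\qquad|\Phi^d(t_*,x)|\le2e^{-(d-1)L}|x_d|\qquad\text{for all }x\in\Omega_1 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:KT} and \eqref{eq:hyp} we have $\Tm>\delta$. Let $\sigma(t,\rho)$ be the quantity \eqref{eq:sigma} for $u(t)$, and put
\[
T:=\min\Big\{\frac\delta2,\ \frac{e^{-dL}}{8C_0A}\Big\},\qquad
\rho_n:=4e^L\ell_n,\qquad
\tau_n(t):=\int_0^t\sigma(t',\rho_n)\,\ud t' .
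\]
Let $t_*>0$ be the largest time in $[0,T]$ with $\tau_1(t_*)\le L$. Since $x_d\,\omega\ge0$, the function $\sigma(t,\rho)$ is nonnegative and nonincreasing in $\rho$. Hence
\[
0\le\tau_n(t)\le\tau_1(t)\le L\qquad\text{for }0\le t\le t_*\text{ and }1\le n\le N .
\]

\medskip\noindent\textit{Step 1: each bubble moves almost linearly.}
Fix $x\in\Omega_n$, so that $|x|\le3\ell_n<\rho_n$, and set $Y(t):=e^{-\tau_n(t)D}\Phi(t,x)$. Then $Y(0)=x$ and
\[
Y'=e^{-\tau_nD}\big(u(t,\Phi)-\sigma(t,\rho_n)D\Phi\big).
\]
As long as $t\le t_*$ and the trajectory has stayed in $\{|y|\le\rho_n\}$, Lemma \ref{lem:key} gives $|Y'|\le e^{(d-1)L}C_0A\rho_n\le\ell_n/(2T)$. Therefore
\[
|Y(t)-x|\le\tfrac12\ell_n,\qquad|\Phi(t,x)|\le e^L|Y(t)|\le\tfrac72e^L\ell_n<\rho_n .
\]
By continuity, these bounds hold on all of $[0,t_*]$. As $r$ and $|x_d|$ exceed $\ell_n$, we obtain
\begin{equation}\label{eq:linear}
\frac12\le e^{-\tau_n}\frac{\Phi^r}{r}\le2,\qquad
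\frac12\le e^{(d-1)\tau_n}\frac{\Phi^d}{x_d}\le2,\qquad
|\Phi|\le\rho_n\qquad\text{on }[0,t_*]\times\Omega_n .
\end{equation}

\medskip\noindent\textit{Step 2: the level $L$ is reached.}
Let $n_L$ be the least integer with $2^{n_L}>16e^L$. For $n\ge n_L$, $x\in\Omega_n$ and $t\le t_*$, the bounds \eqref{eq:linear} give
\[
\rho_1<\tfrac12\ell_n\le|\Phi|\le\rho_n,\qquad
\frac{(\Phi^r)^{d-1}|\Phi^d|}{r^{d-2}}\ge2^{-d}\,r|x_d|\ge2^{-d}\ell_n^2 .
\]
The integrand in \eqref{eq:sigma} is nonnegative, so we may keep only these bubbles. Substituting $y=\Phi(t,x)$ and using \eqref{eq:cauchy} and $\int_{\Omega_n}|\omega_0|=\kappa n^{-1}\ell_n^d\nrm{\phi}_{L^1}$, we find for $t\le t_*$ that
\[
\sigma(t,\rho_1)\ge\frac1{(d-1)|B_d|}\sum_{n=n_L}^N\int_{\Omega_n}\frac{(\Phi^r)^{d-1}|\Phi^d|}{r^{d-2}\,|\Phi|^{d+2}}\,|\omega_0|\,\ud x
\ \ge\ c\,\kappa\,e^{-(d+2)L}\sum_{n=n_L}^N\frac1n .
\]
Neither $T$ nor $n_L$ depends on $N$. We choose $N$ so that the right-hand side exceeds $L/T$. Then $L\ge\tau_1(t_*)>Lt_*/T$, so $t_*<T$, and the maximality of $t_*$ forces $\tau_1(t_*)=L$. Now \eqref{eq:stretch} is the case $n=1$ of \eqref{eq:linear}.
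\end{proof}

\section{$L^\infty$ ill-posedness}\label{sec:Linfty}

\begin{proof}[Proof of Theorem \ref{thm:lorentz}]
We may assume $\varepsilon\le A$. The data \eqref{eq:data} satisfy $\nrm{\omega_0}_{L^1\cap L^\infty}\lesssim\kappa$. Let $g=r^{2-d}\omega_0$ and $p=d/(d-2)$. On $\Omega_n$ we have $|g|\le h_n:=\kappa n^{-1}\ell_n^{2-d}$, and $h_n$ decreases with $n$. Put $V_0=0$ and $V_n=|\Omega_1\cup\dots\cup\Omega_n|\lesssim\ell_n^d$. The decreasing rearrangement $g^*$ is at most $h_n$ on $[V_{n-1},V_n)$ and vanishes beyond $V_N$. Since $q>1$,
\[
\nrm{g}_{L^{p,q}}=\nrm{v^{1/p}g^*(v)}_{L^q(\ud v/v)}\lesssim\nrm{(h_nV_n^{1/p})_n}_{\ell^q}\lesssim\kappa\,\nrm{(1/n)_n}_{\ell^q}\lesssim\kappa .
\]
Fix $\kappa$ so that the required smallness holds for every $N$, and then $L$ so that $\kappa(e^L/2)^{d-2}>A$.

Since $\Delta u_i=\sum_j\rd_j(\rd_ju_i-\rd_iu_j)$ and double Riesz transforms map $L^\infty$ to $BMO$, \eqref{eq:curl} gives $\nrm{\nb u}_{BMO}\le C\nrm{\omega}_{L^\infty}$. Take $N$ from Proposition \ref{prop:dyn}, with $CA$ in place of $A$. If $\nrm{\omega(t)}_{L^\infty}\le A$ for all $t<\min\{\delta,\Tm\}$, the proposition applies, and \eqref{eq:cauchy} and \eqref{eq:stretch} give $\nrm{\omega(t_*)}_{L^\infty}\ge\kappa(e^L/2)^{d-2}>A$. This is a contradiction, so the bound fails at some time $0<\delta^*<\min\{\delta,\Tm\}$.
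\end{proof}

\section{Norm inflation for smooth data}\label{sec:inf}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
We may assume $\varepsilon\le A$. By Lemma \ref{lem:data}, we can fix $\kappa$ so that the data \eqref{eq:data} satisfy $\nrm{u_0}_{H^s}<\varepsilon$ for every $N$. Let $C_1$ be a constant for which the left-hand side of \eqref{eq:hardy} is at most $C_1\nrm{u}_{H^s}$. Since $2d-3>0$, we can choose $L>0$ with
\begin{equation}\label{eq:L}
2^{1-d}e^{(2d-3)L}\,\kappa\,\nrm{\phi/x_d}_{L^d}>C_1A .
\end{equation}
Finally, take $N$ from Proposition \ref{prop:dyn}, with $C_1A$ in place of $A$.

Suppose that $\nrm{u(t)}_{H^s}\le A$ for all $t<\min\{\delta,\Tm\}$. By \eqref{eq:hardy} the proposition applies. For $x\in\Omega_1$, \eqref{eq:cauchy} and \eqref{eq:stretch} yield
\[
\frac{|\omega(t_*,\Phi(t_*,x))|}{|\Phi^d(t_*,x)|}\ge2^{1-d}e^{(2d-3)L}\,\frac{|\omega_0(x)|}{|x_d|}.
\]
The flow preserves measure, and $\nrm{\omega_0/x_d}_{L^d(\Omega_1)}=\kappa\nrm{\phi/x_d}_{L^d}$ by scaling. Thus \eqref{eq:L} implies $\nrm{\omega(t_*)/x_d}_{L^d}>C_1A$, which contradicts \eqref{eq:hardy}. Hence $\nrm{u(\delta^*)}_{H^s}>A$ for some $\delta^*<\min\{\delta,\Tm\}$, and $\delta^*>0$ because $\nrm{u_0}_{H^s}<A$.
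\end{proof}

\section{Nonexistence}\label{sec:nonexist}

No symmetry is assumed in this section. We call $u\in L^\infty([0,\delta];H^s_\sigma)$ a solution of \eqref{eq:euler} if
\begin{equation}\label{eq:weak}
\int_0^\delta\!\!\int_{\bbR^d}\big(u\cdot\rd_t\varphi+u\otimes u:\nb\varphi\big)\,\ud x\,\ud t+\int_{\bbR^d}u_0\cdot\varphi(0)\,\ud x=0
\end{equation}
for all divergence-free $\varphi\in C_c^\infty([0,\delta)\times\bbR^d)$. This includes every distributional solution in this class, whatever its pressure. Since $\nrm{u\cdot\nb u}_{L^2}\lesssim\nrm{u}_{H^s}^2$, the identity \eqref{eq:weak} means that, after modification on a null set of times, $u$ is Lipschitz in $t$ with values in $L^2$, $u(0)=u_0$, and $\rd_tu=-\bbP(u\cdot\nb u)$. We always use this representative, for which the $H^s$ bound holds at every time.

For integers $k\ge1$ define
\[
E_k:=\Big\{u_0\in H^s_\sigma:\ \eqref{eq:euler}\text{ has a solution on }[0,1/k]\text{ with }\sup_{t\le1/k}\nrm{u(t)}_{H^s}\le k\Big\}.
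\]
These sets are invariant under translations in $x$.

\begin{lemma}\label{lem:closed}
If $u_0^j\in E_k$ and $u_0^j\rightharpoonup u_0$ weakly in $H^s$, then $u_0\in E_k$.
\end{lemma}

\begin{proof}
The corresponding solutions $u^j$ are bounded by $k$ in $H^s$ and are uniformly Lipschitz in $t$ with values in $L^2$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C([0,1/k];L^2(K))$ for every ball $K$. This is enough to pass to the limit in \eqref{eq:weak}. The limit is divergence-free, and it inherits the $H^s$ bound by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonexist}]
The data that have a solution for some $\delta>0$ form the set $\bigcup_kE_k$, and each $E_k$ is closed by Lemma \ref{lem:closed}. By Baire's theorem, it suffices to show that $E_k$ contains no ball of $H^s_\sigma$.

Suppose that $E_k$ contains the open ball with center $v_0$ and radius $\varepsilon$. Theorem \ref{thm:inf} provides a datum $w_0$ with $\nrm{w_0}_{H^s}<\varepsilon$ whose smooth solution satisfies $\nrm{w(\delta^*)}_{H^s}>k$ for some $\delta^*<1/k$. For every $y\in\bbR^d$ we have $v_0+w_0(\cdot-y)\in E_k$, and so, after a translation,
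\[
v_0(\cdot+y)+w_0\in E_k .
\]
As $|y|\to\infty$, these fields converge weakly in $H^s$ to $w_0$. Lemma \ref{lem:closed} gives $w_0\in E_k$, so there is a solution $u$ on $[0,1/k]$ with datum $w_0$ and $\nrm{u(t)}_{H^s}\le k$. On $[0,\delta^*]$ we have $\rd_t(u-w)=-\bbP\big(u\cdot\nb(u-w)+(u-w)\cdot\nb w\big)$ in $L^2$, whence
\[
\frac{\ud}{\ud t}\nrm{u-w}_{L^2}^2\le2\nrm{\nb w}_{L^\infty}\nrm{u-w}_{L^2}^2 .
\]
Therefore $u=w$ on $[0,\delta^*]$, which contradicts $\nrm{w(\delta^*)}_{H^s}>k$.
\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

Let $B$ be the ball of radius $\rho$ centered at the origin, and let $M$ be the mean over $B$ of the matrix $\nb u=(\rd_ju_i)_{ij}$. We apply Morrey's inequality to $u(x)-Mx$, which vanishes at the origin, and then the John--Nirenberg inequality. For $|x|\le\rho$ this gives
\[
|u(x)-Mx|\lesssim\rho\,\Big(\frac1{|B|}\int_B|\nb u-M|^{2d}\,\ud y\Big)^{\frac1{2d}}\lesssim\rho\,\nrm{\nb u}_{BMO}.
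\]
The matrix $M$ is trace-free and commutes with $O(d-1)\times O(1)$, so $M=\lambda D$ for some $\lambda\in\bbR$. It remains to check that $\lambda=\sigma(\rho)$.

Consider the Lipschitz field $W(y):=y/\max\{|y|,\rho\}^d$. It is a gradient, $\nb W\in L^2$, and
\[
\nb\cdot W=\frac d{\rho^d}\,\mathbf 1_B,\qquad
\rd_dW_j=-d\,\frac{y_jy_d}{|y|^{d+2}}\,\mathbf 1_{\{|y|>\rho\}}\quad(j<d).
\]
Whenever $g\in H^1$ and $\nb h\in L^2$, we have $\int\rd_ig\,\rd_jh=\int\rd_jg\,\rd_ih$, as one sees by approximating $g$ with test functions. Using this and $\rd_dW_j=\rd_jW_d$, we get
\[
\sum_{j=1}^d\int\rd_ju_d\,\rd_dW_j=\int\rd_du_d\,(\nb\cdot W)=d\,|B_d|\,(1-d)\lambda,\qquad
\sum_{j=1}^d\int\rd_du_j\,\rd_dW_j=\int(\nb\cdot u)\,\rd_dW_d=0 .
\]
Subtracting the second identity from the first and using \eqref{eq:curl}, we arrive at
\[
d\,|B_d|\,(1-d)\lambda=\sum_{j<d}\int\frac{y_j}{|y_h|}\,\omega\,\rd_dW_j\,\ud y=-d\int_{|y|>\rho}\frac{|y_h|\,y_d}{|y|^{d+2}}\,\omega(y)\,\ud y .
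\]
This is $\lambda=\sigma(\rho)$. \qed

\end{document}
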